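\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{lem}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{para}[subsubsection]{}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\m}{\mathfrak m}
\newcommand{\ph}{\varphi}
\newcommand{\Br}{\mathrm{Br}}

\begin{document}

\title{Witt rings of function fields of dyadic curves\\ and reduction mod $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $F$ be the function field of a curve over a dyadic field $k$. By a dyadic field we mean a complete discrete valuation field of characteristic $0$ whose residue field has characteristic $2$ and is finite or algebraically closed. Let $W(F)$ be the Witt ring of quadratic forms over $F$. Two fields are called Witt equivalent if their Witt rings are isomorphic.

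The classification up to Witt equivalence is known for local fields, for global fields (\cite{PSCL}), for function fields of curves over real closed fields (\cite{Ko}), and for fields of characteristic $2$ (\cite{BM}). The problem for function fields of curves over non-archimedean local fields was taken up by G\l adki and Marshall \cite{GM2}. They matched certain valuations of two Witt equivalent function fields and showed, under additional assumptions, that the fields of constants are Witt equivalent. To our knowledge, no criterion in terms of the curves themselves was known.

In this paper, we show that $W(F)$ amounts to the reduction of the curve mod $4$. Let $F/k$ and $F'/k'$ be as above, and suppose for the moment that they have smooth projective models $X$ and $X'$ over the valuation rings. If the residue fields are algebraically closed, we prove
\begin{equation}\label{eqa}
W(F)\cong W(F')\iff X\otimes\Z/4\Z\cong X'\otimes \Z/4\Z .
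\end{equation}
If they are finite, and $\pi,\pi'$ are prime elements of $k,k'$, we prove
\begin{equation}\label{eqf}
X\bmod 4\pi\cong X'\bmod 4\pi'\ \Rightarrow\ W(F)\cong W(F')\ \Rightarrow\ X\bmod 4\cong X'\bmod 4 .
\end{equation}
Both statements hold for curves with arbitrary reduction, if one uses regular models and keeps track of the components of the closed fiber (\ref{thmA}, \ref{thmB}). This solves the classification problem when the residue field is algebraically closed. When it is finite, one infinitesimal step remains. The second arrow in (\ref{eqf}) cannot be reversed (\ref{gap}), and we do not know whether the first can.

In Section 3, we recover the ring $O_K/4O_K$ from quadratic forms over a discrete valuation field $K$ with imperfect residue field. This is a mixed characteristic counterpart of the theorem of Baeza and Moresi \cite{BM} that a field $K$ of characteristic $2$ with $[K:K^2]>2$ is determined by its Witt ring. In Section 4, we glue these rings over a regular model. The converse is proved in Section 5.

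Applications are given in \ref{smooth}--\ref{example}. For instance, the function fields of the curves $y^2+xy=x^3+a$ over $\Q_2$, with $a\in 1+8\Z_2$, are pairwise non-isomorphic and all have the same Witt ring.

\section{Preliminaries}

\subsection{Witt equivalence and valuations (review)}

\begin{para}\label{Harrison}
Let $K$ and $K'$ be fields of characteristic $0$. For $a,b\in K^\times$, let $(a,b)\in\Br(K)$ be the class of the quaternion algebra. A \emph{Harrison map} is an isomorphism
$$\ph:K^\times/K^{\times2}\to K'^\times/K'^{\times2}$$
such that $\ph(-1)=-1$ and $(a,b)=0\Leftrightarrow(\ph(a),\ph(b))=0$. By Harrison's criterion (see \cite{PSCL}), $K$ and $K'$ are Witt equivalent if and only if a Harrison map exists. We regard $\ph(a)$ as a subset of $K'^\times$.

A smooth conic with one rational point has infinitely many. Hence $(a,b)=0$ if and only if $a$ and $b$ are the square classes of $z$ and $1-z$ for some $z\neq0,1$. In particular, for each $z\in K\smallsetminus\{0,1\}$ there is $z'\in K'$ such that
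$$z'\in\ph(z),\qquad 1-z'\in\ph(1-z).$$
We call any such $z'$ a \emph{companion} of $z$. Then $1-z'$ is a companion of $1-z$.
\end{para}

\begin{para}\label{rigid}
Let $T$ be a subgroup of $K^\times$ containing $K^{\times2}$. An element $a$ is $T$-rigid if $T+aT\subset T\cup aT$. Let $B(T)$ be the set of $a\in K^\times$ such that $a$ or $-a$ is not $T$-rigid. A Harrison map respects the values of binary forms, so $\ph(B(T))=B(\ph(T))$.

If $O$ is a valuation ring of $K$ with $1+\m_O\subset T$, then $B(T)\subset O^\times T$ by the ultrametric inequality. Conversely, we have the following theorem of Arason, Elman and Jacob (\cite{AEJ} Thm.\ 2.16). \emph{If $B(T)\ne\pm T$ and $H$ is a subgroup of $K^\times$ containing $B(T)$, there is a valuation ring $O$ of $K$ such that $1+\m_O\subset T$ and $O^\times\subset H$.}
\end{para}

\begin{para}
Following Bogomolov and Tschinkel \cite{BT}, we say that homomorphisms $\alpha,\beta:K^\times\to\Z/2\Z$ \emph{commute} if $\alpha(z)\beta(1-z)=\alpha(1-z)\beta(z)$ for all $z\neq 0,1$. Harrison maps preserve this relation by \ref{Harrison}.
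\end{para}

\begin{lem}\label{commute}
Let $O_1,O_2$ be valuation rings of $K$, and let $\alpha_i:K^\times\to\Z/2\Z$ be a non-zero homomorphism which kills $O_i^\times$ $(i=1,2)$.

1. If $O_1=O_2$, then $\alpha_1$ and $\alpha_2$ commute.

2. If $\alpha_1$ and $\alpha_2$ commute, then $O_1$ and $O_2$ are dependent, that is, $O_1O_2\neq K$.
\end{lem}

\begin{proof}
One of $z$, $1-z$, $(1-z)/z$ is a unit of $O_1$. This gives 1. For 2, take $z_i\in\m_{O_i}$ with $\alpha_i(z_i)=1$. If the rings are independent, the approximation theorem (\cite{EP} 2.4.1) gives $z\in z_1(1+\m_{O_1})$ with $1-z\in z_2(1+\m_{O_2})$. Then $\alpha_1(z)\alpha_2(1-z)=1$ and $\alpha_1(1-z)=0$.
\end{proof}

\subsection{Squares in discrete valuation fields}

\begin{para}\label{notation}
Let $K$ be a field of characteristic $0$ with a normalized discrete valuation $v$, valuation ring $O$, maximal ideal $\m$, residue field $\kappa$ and completion $\hat K$. Put
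$$U^j=1+\m^j,\quad V^j=U^jK^{\times2}\quad(j\geq1),\qquad V^0=O^\times K^{\times2}.$$
If $\kappa$ has characteristic $0$, then $V^j=V^1$ for all $j\geq1$. If $\kappa$ has characteristic $2$, we put $n=v(4)$. This is an even integer $\geq2$.
\end{para}

\begin{lem}\label{squares}
Assume that $\kappa$ has characteristic $2$.

1. If $v(\alpha)=i$ with $1\leq i<n$ and $1+\alpha\in V^{i+1}$, then $\alpha\in V^1$. In particular, $i$ is even.

2. $V^j=K^\times\cap\hat K^{\times2}$ for $j>n$.

3. The map $r\mapsto1+4r$ identifies $V^n/V^{n+1}$ with $\kappa/\{c^2+c\mid c\in\kappa\}=H^1(\kappa,\Z/2\Z)$.
\end{lem}

\begin{proof}
An element whose square lies in $U^1$ lies in $U^1$. So in 1, we have $\alpha\equiv2\gamma+\gamma^2\bmod\m^{i+1}$ for some $\gamma\in\m$. Since $i<n$, we have $v(\gamma)<v(2)$, and hence $\alpha\in\gamma^2U^1$. 2 and 3 follow from $(1+2c)^2=1+4(c^2+c)$ and Hensel's lemma.
\end{proof}

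\subsection{Models (review)}

\begin{para}\label{models}
Let $F$ be a function field in one variable over a dyadic field $k$, with $k$ algebraically closed in $F$. A \emph{model} of $F$ is a regular integral scheme $X$, projective and flat over $O_k$, with function field $F$, whose reduced closed fiber $Y$ is a simple normal crossing divisor. By a component of $X$ we mean an irreducible component of $Y$.

A discrete valuation of $F$ is \emph{horizontal} if it is trivial on $k$. It is \emph{vertical} if its ring dominates $O_k$ with a transcendental residue extension. The residue field of a vertical valuation is imperfect. Let $\cV$ be the set of normalized valuations of these two kinds. We identify them with the corresponding prime divisors.

We use the following facts (\cite{Liu} 8.3, 9.2). Models exist. A birational morphism of models is a composition of blowing-ups at closed points. After enough such blowing-ups, any given finite subset of $\cV$ consists of prime divisors whose union with the reduced closed fiber has simple normal crossings.
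\end{para}

\begin{para}\label{contraction}
Since $O_k$ is henselian, any proper subset of the components can be contracted (\cite{BLR} 6.7). Thus for each finite non-empty set $\Sigma$ of vertical valuations, there is a unique normal projective flat $O_k$-scheme $X_\Sigma$ with function field $F$ whose set of components is $\Sigma$. For $\Sigma\subset\Sigma_1$, there is a morphism $X_{\Sigma_1}\to X_\Sigma$ with connected fibers. It contracts the elements of $\Sigma_1\smallsetminus\Sigma$ and is an isomorphism away from their images.

For $u\in\cV\smallsetminus\Sigma$, the closure of the center of $u$ on $X_\Sigma$ has exactly one closed point, which we denote by $c_\Sigma(u)$. Every closed point arises in this way.
\end{para}

\begin{para}\label{Brauer}
For a model $X$, we have $\Br(X)=0$ (\cite{Gr} Thm.\ 3.1; see also \cite{CTOP} Section 1). By purity for regular schemes of dimension two, this has the following consequence. \emph{A class $(f,g)\in\Br(F)$ is zero if it vanishes over the completion of $F$ at each component of $X$ and if the tame symbol of $f,g$ at each horizontal valuation is a square.}
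\end{para}

\section{Valuation rings mod $4$}

\subsection{The statement}

In this section, $K$ and $K'$ are as in \ref{notation}, with imperfect residue fields of characteristic $2$. Objects attached to $K'$ carry a prime.

\begin{thm}\label{local}
Let $\ph$ be a Harrison map from $K$ to $K'$ such that $\ph(V^0)=V'^0$ and $\ph(V^1)=V'^1$. Then $v(2)=v'(2)$, and there are a group isomorphism and a ring isomorphism
$$\sigma:K^\times/(1+4O)\to K'^\times/(1+4O'),\qquad\rho:O/4O\to O'/4O'$$
with the following properties (i) and (ii).

(i) $\sigma$ preserves the valuations, and $\rho(z)\equiv\sigma(z)\bmod 4$ for $z\in O\smallsetminus\{0\}$.

(ii) If $z$ is a prime element, or a unit whose residue is not a square, then every companion of $z$ represents $\sigma(z)$.
\end{thm}

\subsection{The filtration}

For $z\in K^\times$ of odd valuation, let $N(z)$ be the group of $b\in V^0$ such that $(z,b)=0$. In a norm $a^2-zc^2$ of even valuation, the first term has the smaller valuation. Hence
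\begin{equation}\label{Nz}
N(z)=K^{\times2}\cdot\{1-zc^2\mid c\in K,\ v(zc^2)>0\}.
\end{equation}

\begin{lem}\label{norms}
Let $j\geq1$, and let $y,y_1,y_2$ have odd valuations.

1. The groups $N(z)$ for $z\in yV^j$ generate $N(y)V^{j+1}$. This holds in any residue characteristic.

2. If $y_1y_2\notin V^1$, then $N(y_1)V^j\cap N(y_2)V^j=V^j$.
\end{lem}

\begin{proof}
We prove 1. We may assume $v(y)=1$. For $u\in U^j$ and $c\in O$, we have
$$\frac{1-yuc^2}{1-yc^2}=1+\frac{yc^2(1-u)}{1-yc^2}\in U^{j+1},$$
and every element of $U^{j+1}$ occurs with $c=1$.

We prove 2. Suppose $h\equiv1-y_1c_1^2\equiv1-y_2c_2^2\bmod V^j$, as in (\ref{Nz}). We may assume $(c_1,c_2)\ne(0,0)$. Let $i$ be the odd number $\min(v(y_1c_1^2),v(y_2c_2^2))$. Since $y_1/y_2\notin V^1$, we have $v(y_1c_1^2-y_2c_2^2)=i$. So $V^j$ contains an element $1+\alpha$ with $v(\alpha)=i$. By 1 of \ref{squares}, $i\geq j$ or $i>n$. In both cases $h\in V^j$.
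\end{proof}

\begin{para}\label{filtration}
Since $\kappa$ is imperfect, there are $y_1,y_2$ as in 2 of \ref{norms}. Hence
\begin{equation}\label{next}
V^{j+1}=\bigcap_{y\notin V^0}\ \langle N(z)\mid z\in yV^j\rangle .
\end{equation}
By induction, $\ph(V^j)=V'^j$ for all $j$. By \ref{squares}, $n-1$ is the largest odd $j$ with $V^j\neq V^{j+1}$. Thus $n=n'$.
\end{para}

\subsection{Multiplication}

\begin{lem}\label{unique}
Let $y_1,y_2$ be prime elements. Then $y_1/y_2\in U^n$ if and only if both $y_1/y_2$ and $(1-y_1)/(1-y_2)$ belong to $V^n$.
\end{lem}

\begin{proof}
Let $i=v(y_1/y_2-1)$. Then $(1-y_1)/(1-y_2)-1$ has valuation $i+1$. If $i<n$, one of $i$, $i+1$ is odd and less than $n$, and 1 of \ref{squares} applies.
\end{proof}

\begin{para}\label{primes}
Let $y$ be a prime element and $y'$ a companion. Then $v'(y')$ is odd and $v'(1-y')$ is even, so $v'(y')>0$. Since $1-y\notin V^2$, we get $v'(y')=1$. By \ref{unique}, the class $\sigma(y)$ of $y'$ mod $U'^n$ is the only class of prime elements such that
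$$\sigma(y)\subset\ph(y)V'^n,\qquad1-\sigma(y)\subset\ph(1-y)V'^n .$$
It depends only on $y$ mod $U^n$. The same construction for $\ph^{-1}$ gives an inverse, so $\sigma$ is a bijection between the classes of prime elements.
\end{para}

\begin{lem}\label{mult}
Let $x$ be a unit whose residue is not a square, and let $x'$ be a companion. Then $x'$ is a unit, and $\sigma(xy)=x'\sigma(y)$ for every prime element $y$.
\end{lem}

\begin{proof}
None of $x$, $1-x$, $x(1-x)$ lies in $V^1$. The same then holds for $x'$, and this forces $x'$ and $1-x'$ to be units. Let $y'$ be a companion of $y$. Put
$$z_1=xy,\qquad z_2=-y(1-x)/(1-y),$$
and define $z_1',z_2'$ from $x',y'$ by the same formulas. These are prime elements, $z_i'\in\ph(z_i)$, and $z_1'z_2'\notin V'^1$. We have
$$1-xy=1-z_1=(1-y)(1-z_2),$$
and the same identity with primes. Hence $\ph(1-xy)$ and $1-x'y'$ both lie in $N(z_1')\cap(1-y')N(z_2')$. By 2 of \ref{norms}, they agree mod $V'^n$. So $x'y'$ has the two properties which characterize $\sigma(xy)$.
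\end{proof}

\begin{para}\label{sigma}
The units $x$ of \ref{mult} generate $O^\times$. Hence, for every unit $u$, the class $\sigma(u)=\sigma(uy)/\sigma(y)$ is independent of the prime element $y$, and it is multiplicative in $u$. Setting $\sigma(uy^i)=\sigma(u)\sigma(y)^i$, we obtain an isomorphism $K^\times/U^n\to K'^\times/U'^n$ which preserves the valuations and satisfies (ii) of \ref{local}. Since the prime elements generate $K^\times$,
\begin{equation}\label{sigmaphi}
\sigma(z)\subset\ph(z)V'^n\qquad(z\in K^\times).
\end{equation}
\end{para}

\subsection{Addition}

\begin{para}
We construct $\rho$. For a unit $u$, regard $\sigma(u)$ as an element of $O'/4O'$.

For $x$ as in \ref{mult}, (ii) gives $\sigma(1-x)=1-\sigma(x)$. Applying $\sigma$ to $1-x=-x(1-x^{-1})$, we get $\sigma(-1)=-1$. Therefore
\begin{equation}\label{add}
\sigma(a+b)=\sigma(a)+\sigma(b)
\end{equation}
for units $a,b$ such that the residue of $b/a$ is not a square. Suppose next that $a$, $b$, $a+b$ are units and that this residue is a square. Take a unit $c$ such that the residue of $c/a$ is not a square. The case already treated gives
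$$\sigma(a+b)+\sigma(c)=\sigma(a+b+c)=\sigma(a)+\sigma(b+c)=\sigma(a)+\sigma(b)+\sigma(c).$$
So (\ref{add}) holds whenever $a$, $b$, $a+b$ are units.

Let $a_1,\dots,a_m$ be any units. As $\kappa$ is infinite, there is a unit $r$ such that all $r+a_1+\dots+a_i$ are units. Then $\sum\sigma(a_i)=\sigma(r+\sum a_i)-\sigma(r)$, and this vanishes if $\sum a_i\in4O$. Every element of $O$ is a sum of units. Hence $\rho(\sum a_i)=\sum\sigma(a_i)$ defines a ring homomorphism $O/4O\to O'/4O'$. It is bijective by symmetry.
\end{para}

\begin{para}
We finish the proof of \ref{local}. It remains to check (i) for a prime element $y$. Let $y'$ represent $\sigma(y)$ and let $y''\in\m'$ represent $\rho(y)$. Let $u'$ be any unit, representing $\sigma(u)$. Then $1-u'y'\in\ph(1-uy)V'^n$ by \ref{primes}. Also $1-u'y''$ represents $\sigma(1-uy)$, so it lies in the same coset by (\ref{sigmaphi}). Thus
$$1+\frac{u'(y'-y'')}{1-u'y'}\in V'^n .$$
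If $v'(y'-y'')<n$, then 1 of \ref{squares} gives $u'(y'-y'')\in V'^1$ for all units $u'$. This is impossible because $\kappa'$ is imperfect. Hence $y'\equiv y''\bmod4$.
\end{para}

\section{Globalization}

\subsection{Congruences of models}

From now on, $F/k$ and $F'/k'$ are as in \ref{models}.

\begin{para}\label{congruence}
Let $X$ and $X'$ be models of $F$ and $F'$. Let $I$ be one of the ideals $4\cO_X$ and $4\cO_X(-Y)$, and let $I'$ be the ideal of the same kind on $X'$. A \emph{congruence} between $X$ and $X'$ consists of the following data.

(i) An isomorphism of schemes $\rho$ between $(Y,\cO_X/I)$ and $(Y',\cO_{X'}/I')$. It induces a bijection $D\mapsto D'$ of the components. We also write $\rho$ for the map $\cO_X/I\to\cO_{X'}/I'$.

(ii) For each component $D$, a $\rho$-linear isomorphism
$$\eta_D:\cO_X(-D)\otimes\cO_X/I\to\cO_{X'}(-D')\otimes\cO_{X'}/I'$$
compatible with the natural maps to $\cO_X/I$ and $\cO_{X'}/I'$.

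We speak of a congruence \emph{mod $4$} if $I=4\cO_X$, and \emph{mod $4+$} if $I=4\cO_X(-Y)$. This is the two-dimensional form of an isomorphism between the triples of Deligne \cite{De}.
\end{para}

\begin{thm}\label{thmA}
If $F$ and $F'$ are Witt equivalent, then every model of $F$ is congruent mod $4$ to a model of $F'$.
\end{thm}

In the rest of Section 4, we fix a Harrison map $\ph$ from $F$ to $F'$.

\subsection{Valuations}

For $u\in\cV$, let $V^j_u$ be the groups of \ref{notation}, and let $\chi_u:F^\times\to\Z/2\Z$ be $u$ mod $2$. By the approximation theorem, $\chi_u$ determines $u$. The use of rigid elements in the next proof follows G\l adki and Marshall \cite{GM1}, \cite{GM2}.

\begin{prop}\label{valuations}
There is a bijection $\cV\to\cV'$, $u\mapsto u'$, such that $\ph(V_u^j)=V^j_{u'}$ for $j=0,1$. It respects the division into horizontal and vertical valuations.
\end{prop}

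\begin{proof}
Let $T=V^1_u$. We have $B(T)\subset V^0_u$, and we claim $B(T)\neq\pm T$. If $u$ is vertical, a unit $a$ with non-square residue satisfies $1+a\notin T\cup aT$. If $u$ is horizontal with residue field $L$, then $L$ has at least $8$ square classes and $\Br(L)[2]$ has order at most $2$. Hence every form $\langle1,a\rangle$ over $L$ represents at least $4$ square classes, and no unit is $T$-rigid. This proves the claim.

By \ref{rigid}, there is a valuation ring $O$ of $F'$ with $1+\m_O\subset\ph(T)$, $O^\times\subset\ph(V_u^0)$ and $O^\times\not\subset\pm\ph(T)$. Its value group $\Gamma$ and residue field $\kappa$ therefore satisfy
\begin{equation}\label{two}
\Gamma\neq2\Gamma,\qquad\kappa^\times\neq\kappa^{\times2}.
\end{equation}
Let $O_0=O\cap k'$, with value group $\Gamma_0$ and residue field $\kappa_0$. By the dimension inequality (\cite{EP} 3.4.3), $\Gamma/\Gamma_0$ is torsion or $\kappa/\kappa_0$ is algebraic. There are three cases.

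Case 1. $O_0=k'$. Then $O$ is the ring of a horizontal valuation $u'$.

Case 2. $O_0\ne k'$ and $O_0$ is independent of $O_{k'}$. The henselization of $k'$ at $O_0$ has two independent henselian valuations, so it is algebraically closed by the theorem of F.~K.~Schmidt (\cite{EP} 4.4.1). Then $\Gamma_0$ is divisible and $\kappa_0$ is algebraically closed. This contradicts (\ref{two}).

Case 3. $O_0\subset O_{k'}$. Then $\kappa_0$ is perfect of characteristic $2$. So some $z\in O$ has residue transcendental over $\kappa_0$, and $\Gamma/\Gamma_0$ is torsion. The image $\Gamma_1$ of $O_{k'}^\times$ in $\Gamma_0$ is convex. It is the value group of a valuation of a finite or algebraically closed field, so it is divisible. Hence it is convex in $\Gamma$ as well. The coarsening of $O$ with value group $\Gamma/\Gamma_1$ restricts to the Gauss valuation on $k'(z)$, so it is the ring of a vertical valuation $u'$. Its maximal ideal is contained in $\m_O$, and its units lie in $O^\times F'^{\times2}$ because $\Gamma_1=2\Gamma_1$.

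In Cases 1 and 3, we have $V^1_{u'}\subset\ph(V^1_u)$ and $V^0_{u'}=\ph(V^0_u)$. The same argument for $\ph^{-1}$ leads from $u'$ back to $u$. So $u\mapsto u'$ is bijective and the inclusion is an equality.

Finally, consider the right side of (\ref{next}) for $j=1$. If $u$ is vertical, it is $V^2_u\neq V_u^1$. If $u$ is horizontal, it is $V^1_u$ by 1 of \ref{norms}. This proves the last assertion.
\end{proof}

\begin{para}\label{sigmav}
For each vertical $v$, \ref{local} now gives $v(2)=v'(2)$ and isomorphisms $\sigma_v$, $\rho_v$.
\end{para}

\subsection{Closed points}

For a set $\Sigma$ of vertical valuations of $F$, let $\Sigma'$ be its image in $\cV'$.

\begin{prop}\label{points}
Let $\Sigma$ be finite and non-empty.

1. There is a bijection $\xi\mapsto\xi'$ from the closed points of $X_\Sigma$ to those of $X_{\Sigma'}$ which sends $c_\Sigma(u)$ to $c_{\Sigma'}(u')$ for all $u\in\cV\smallsetminus\Sigma$.

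2. The point $\xi$ lies on a component $v$ if and only if $\xi'$ lies on $v'$.
\end{prop}

\begin{proof}
We prove 1. Write $c(u)=c_{\Sigma'}(u')$. By symmetry, it is enough to show that $c_\Sigma(a)=c_\Sigma(b)=\xi$ implies $c(a)=c(b)$. Take a model $Z\to X_\Sigma$ whose fiber over $\xi$ is a curve, and on which $a$, $b$ and the closed fiber form a simple normal crossing divisor. The fiber over $\xi$ is connected. So we may assume that $a$ and $b$ meet at a point $\zeta_0\in Z$. No element of $\Sigma$ passes through $\zeta_0$. Let $s,t$ be equations of $a,b$ at $\zeta_0$.

Suppose $c(a)\neq c(b)$. Blow up $\zeta_0$. The value of $c$ at the exceptional curve differs from one of $c(a)$, $c(b)$. Repeating this, we get successive infinitely near points $\zeta_i$, each the intersection of two divisors $a_i,b_i$ with $c(a_i)\ne c(b_i)$. The union $O$ of the local rings at the $\zeta_i$ is a valuation ring (\cite{Ab} Lemma 12).

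Fix a non-principal ultrafilter on the indices, and put $\alpha=\lim\chi_{a_i}$ and $\beta=\lim\chi_{b_i}$. They are non-zero, because the integers $a_i(s),a_i(t)$ are coprime, and so are $b_i(s),b_i(t)$. They kill $O^\times$, so they commute. Hence $\alpha'=\lim\chi_{a_i'}$ and $\beta'=\lim\chi_{b_i'}$ commute.

For $u'\in\cV'$, let $O(u')$ be its valuation ring if $u'$ is vertical. If $u'$ is horizontal, let $O(u')$ be the ring of its composite with the valuation of its residue field. Let $O_1$ (resp.\ $O_2$) be the set of elements of $F'$ which lie in $O(a_i')$ (resp.\ $O(b'_i)$) for almost all $i$, in the sense of the ultrafilter. These are valuation rings dominating $O_{k'}$, hence of rank at most $2$. Moreover $\alpha'$ kills $O_1^\times$ and $\beta'$ kills $O_2^\times$. By \ref{commute}, $O_1$ and $O_2$ lie in a common valuation ring $O_3$ of rank one.

The ring $O_3$ is not that of any $v'\in\Sigma'$. Otherwise $\alpha'$ would commute with $\chi_{v'}$, and hence $\alpha$ with $\chi_v$. By \ref{commute}, $O$ would lie in the ring of $v$, and $v$ would pass through $\zeta_0$.

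So the closure of the center of $O_3$ on $X_{\Sigma'}$ meets the closed fiber in a single closed point. This point is the center of both $O_1$ and $O_2$. To have a given closed point as center means that finitely many given functions lie in the valuation ring and finitely many lie in its maximal ideal. Hence $c(a_i)=c(b_i)$ for almost all $i$, a contradiction.

We prove 2. We may assume $\Sigma\neq\{v\}$. Let $\xi=c_\Sigma(u)$. Then $\xi$ lies on $v$ if and only if $c_{\Sigma\smallsetminus\{v\}}(u)=c_{\Sigma\smallsetminus\{v\}}(v)$. Apply 1 to $\Sigma\smallsetminus\{v\}$.
\end{proof}

\begin{lem}\label{regular}
Let $\Sigma\subset\Sigma_1$. If $X_\Sigma$ and $X_{\Sigma_1'}$ are models, then $X_{\Sigma_1}$ is a model.
\end{lem}

\begin{proof}
Put $m(v)=v(2)=v'(2)$. If a vertical valuation $u$ is centered at a closed point of a model, then $m(u)$ is at least the sum of $m(v)$ over the components $v$ through this point. Equality holds for the exceptional curve of the blowing-up at the point.

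Enlarging $\Sigma$ inside $\Sigma_1$, we may assume that no blowing-up of $X_\Sigma$ at a closed point has its exceptional curve in $\Sigma_1$. Suppose $\Sigma\ne\Sigma_1$. Let $\xi\in X_\Sigma$ be the center of an element of $\Sigma_1\smallsetminus\Sigma$. Let $e\notin\Sigma_1$ be the exceptional curve of the blowing-up $Z$ at $\xi$, and let $\zeta=c_{\Sigma_1}(e)$.

The fiber of $X_{\Sigma_1}$ over $\xi$ is a connected curve. So $\zeta$ lies on a component $u$ centered at $\xi$, and $m(u)\geq m(e)$. On the other hand, by \ref{points}, $e'$ is centered at the point $\zeta'$ of the model $X_{\Sigma_1'}$, and $\zeta'$ lies on $u'$. It follows that $m(u)=m(e)$ and that $u'$ is the only component through $\zeta'$. Hence $u$ is the only component through $\zeta$.

Let $v\in\Sigma$ pass through $\xi$, and let $\omega\in Z$ be the intersection of $e$ and $v$. On $X_{\Sigma_1\cup\{e\}}$, the curve $e$ meets either $v$ or a component centered at $\omega$. This gives a component through $\zeta$. It is not $u$, because $u\ne v$ and because valuations centered at $\omega$ have $m>m(e)$. This is a contradiction.
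\end{proof}

\subsection{Gluing}

\begin{lem}\label{nopole}
Let $R$ be a regular local ring of dimension two with parameters $s,t$, such that $2\in s^at^bR^\times$ with $a\geq1$, $b\geq0$. Let $A$ be the semi-localization of $R$ at the prime divisors of $2$. Let $f\in sR^\times$ and $\alpha,\beta\in A$, and assume $\alpha^2-f\beta^2\in R$. Then $\alpha,\beta\in R+2A$.
\end{lem}

\begin{proof}
We have $R\cap\nu A=\nu R$ for every divisor $\nu$ of a power of $2$. Let $\mu$ be a monomial in $s,t$ which divides $2$, and suppose
$$\alpha=\alpha_0+\mu\alpha_1,\quad\beta=\beta_0+\mu\beta_1\qquad(\alpha_0,\beta_0\in R,\ \alpha_1,\beta_1\in A).$$
This holds for $\mu=1$. We show that $\mu$ can be enlarged unless $2/\mu$ is a unit. Expanding $\alpha^2-f\beta^2$ and dividing by $\mu^2$, we get
\begin{equation}\label{star}
\alpha_1^2-f\beta_1^2+(2/\mu)(\alpha_0\alpha_1-f\beta_0\beta_1)\in R.
\end{equation}

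Suppose $t$ divides $2/\mu$. Then the image of $\alpha_1^2-f\beta_1^2$ in the field $A/tA$ lies in the discrete valuation ring $R/tR$, in which $f$ is a prime element. The two terms have orders of different parity. So $\alpha_1,\beta_1\in R+tA$, and $\mu$ can be replaced by $t\mu$.

Suppose $s$ divides $2/\mu$. Reducing (\ref{star}) mod $s$ gives $\alpha_1\in R+sA$. Changing $\alpha_0$, we may assume $\alpha_1\in sA$. The element (\ref{star}) then lies in $sR$. Dividing it by $s$ and reducing mod $s$ gives $\beta_1\in R+sA$. So $\mu$ can be replaced by $s\mu$.
\end{proof}

\begin{prop}\label{glue}
If $X=X_\Sigma$ and $X'=X_{\Sigma'}$ are models, they are congruent mod $4$.
\end{prop}

\begin{proof}
By \ref{points}, we have a homeomorphism $Y\to Y'$. Let $R$ and $R'$ be the local rings at corresponding closed points $\xi$ and $\xi'$, and let $A$ and $A'$ be as in \ref{nopole}. The maps $\sigma_v$, for the one or two components $v$ through $\xi$, give an isomorphism
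$$\sigma:F^\times/(1+4A)\to F'^\times/(1+4A').$$
Fix one such $v$, and let $s\in R$ and $s'\in R'$ be equations of $v$ and $v'$.

\medskip
{\bf Claim.} $\sigma(sR^\times)\subset s'R'^\times(1+4A')$.
\medskip

Let $y\in sR^\times$. By \ref{valuations} and \ref{points}, the primes of height one of $R$ and $R'$ correspond, and $\ph$ preserves the parity of the orders at them. As $R'$ is factorial, there are $f\in s'R'^\times$ in $\ph(y)$ and $g\in R'^\times$ in $\ph(1-y)$. Let $y'$ be a companion of $y$, and write
$$1-y'=g/\alpha^2,\qquad y'=f\beta^2/\alpha^2,\qquad\text{so that}\quad\alpha^2-f\beta^2=g.$$
At $v$, the element $y$ is a prime element. At the other component, if there is one, $y$ and $1-y$ are units with non-square residues. By (ii) of \ref{local}, $y'$ represents $\sigma(y)$ and $1-y'\in A'^\times$. Hence $\alpha,\beta\in A'^\times$. By \ref{nopole}, they are congruent mod $2A'$ to elements $\alpha_0,\beta_0\in R'$. Then $\alpha_0^2-f\beta_0^2\equiv g\bmod4R'$, so $\alpha_0\in R'^\times$. Also $\sigma(y)$ is represented by $f\beta_0^2/\alpha_0^2$. Thus $\sigma(y)/s'$ is represented by an element $r(y)\in R'$.

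It remains to see that $r(y)$ is a unit. Let $w$ and $w'$ be the valuations of the residue fields of $v$ and $v'$ with rings $R/sR$ and $R'/s'R'$. For $u\in R^\times$, we have $w'(r(su^i))\geq0$ for all $i\in\Z$, so $w'(\rho_v(u))=0$. Hence the isomorphism of residue fields induced by $\rho_v$ maps the ring of $w$ into, and therefore onto, the ring of $w'$. The preceding paragraph, applied to $\ph^{-1}$, gives $w(\sigma^{-1}(s')/y)\geq0$. That is, $w'(r(y))\leq0$. This proves the Claim.

Taking quotients, we get $\sigma(R^\times)\subset R'^\times(1+4A')$. Since $R$ is additively generated by units, the isomorphism $(\rho_v)_v:A/4A\to A'/4A'$ maps the subring $R/4R$ into $R'/4R'$, and onto it by symmetry. The sheaf $\cO_X/4$ embeds in the product of the direct images of its generic stalks. So the $\rho_v$ glue to an isomorphism of schemes $\rho$.

For the component $D$ given by $v$, define $\eta_D$ on the generic stalks as follows. At $v$, let it be $ay\mapsto\rho_v(a)\sigma_v(y)$ for a prime element $y$. At the other components, let it be $\rho$. By (i) of \ref{local}, this is independent of $y$ and compatible with $\rho$. By the Claim, it sends local generators of $\cO_X(-D)/4$ to local generators of $\cO_{X'}(-D')/4$.
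\end{proof}

\begin{para}
We prove \ref{thmA}. Let $X=X_\Sigma$ be a model. Choose $\Sigma_1\supset\Sigma$ such that $X_{\Sigma_1'}$ is a model. By \ref{regular}, $X_{\Sigma_1}$ is a model, and it is obtained from $X$ by blowing-ups at closed points. Suppose $\Sigma_1\ne\Sigma$, and let $e$ be the exceptional curve of the last blowing-up.

By \ref{glue}, $e'$ is a projective line over a field with conormal sheaf $\cO(1)$. It meets the other components as $e$ does: transversally, in one or two rational points, which lie on distinct components. By Castelnuovo's criterion (\cite{Liu} 9.3), the contraction of $e'$ is again a model. So we may remove $e$ from $\Sigma_1$. By induction $X_{\Sigma'}$ is a model, and \ref{glue} applies.
\end{para}

\section{The converse}

\subsection{Blowing-ups}

\begin{thm}\label{thmB}
Let $X$ and $X'$ be models of $F$ and $F'$. Assume one of the following (a) and (b).

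(a) The residue fields of $k$ and $k'$ are algebraically closed, and $X$ and $X'$ are congruent mod $4$.

(b) The residue fields are finite, and $X$ and $X'$ are congruent mod $4+$.

Then $F$ and $F'$ are Witt equivalent.
\end{thm}

We fix such a congruence $(\rho,\eta)$. On every model, $I$ denotes the ideal of \ref{congruence} which belongs to the case considered.

\begin{para}\label{blowup}
We extend the congruence to the blowing-ups at corresponding closed points $\xi$ and $\xi'$. Let $(R,\m)$ and $(R',\m')$ be the local rings. Take parameters $s,t$ of $R$ which include equations of the components through $\xi$. Let $s',t'\in R'$ lift their images, taken under $\eta$ for the equation of a component and under $\rho$ otherwise. They are parameters, since $I'\subset\m'^2$.

The $R/I$-module $\m/I\m$ has generators $[s],[t]$ and the single relation $t[s]=s[t]$. So there is a $\rho$-linear isomorphism
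$$\lambda:\m/I\m\to\m'/I'\m',\qquad s\mapsto s',\quad t\mapsto t'.$$
It is compatible with $\rho$ and with the $\eta_D$. The blowing-up mod $I$ is $\mathrm{Proj}\,\mathrm{Sym}(\m/I\m)$. The ideal of the exceptional curve is $\cO(1)$, and that of the strict transform of a component $D$ through $\xi$ is $\cO(-D)\otimes\cO(-1)$. Hence $\lambda$ induces a congruence of the blowing-ups, compatible with the given one. In case (b), we reduce it modulo the ideal $I$ of the new model, which contains the pullback of the old one.

Make such a choice, successively, at all closed points and all infinitely near points of $X$. We obtain a bijection $Z\mapsto Z'$ from the models dominating $X$ to those dominating $X'$, together with compatible congruences.
\end{para}

\begin{lem}\label{horizontal}
There is a bijection $P\mapsto P'$ of the horizontal valuations with the following property. Suppose that $P$ and the reduced closed fiber of $Z$ have simple normal crossings at their common point $\xi$. Then the same holds for $P'$ at $\xi'\in Z'$. If $t$ is an equation of $P$ at $\xi$, then $\rho(t)$ lifts to an equation $t'$ of $P'$, which is unique up to $1+I'$. Moreover $\lambda(t)=t'$.
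\end{lem}

\begin{proof}
Let $s$ be an equation of the component through $\xi$, and let $s'$ lift $\eta(s)$. Let $\xi=\xi_0,\xi_1,\dots$ be the successive infinitely near points on $P$. Then $s$ and $t/s^i$ are parameters at $\xi_i$.

The corresponding points $\xi'_i$ all have the same residue field, and $s'$ defines the reduced closed fiber at each of them. So they lie on a regular formal curve through $\xi'$, transversal to $s'=0$. Its ring is a complete discrete valuation ring $O_{P'}$ with prime element $s'$, and it is finite over $O_{k'}$. The image of $R'=\cO_{Z',\xi'}$ in $O_{P'}$ is a dense $O_{k'}$-submodule, hence everything. So the formal curve comes from a horizontal divisor $P'$. It is the only one through all $\xi_i'$. Thus $P'$ does not depend on $Z$, and $P\mapsto P'$ is bijective by symmetry.

At $\xi'_i$ we have $\rho(t)=s'^i\rho(t/s^i)$. As $i$ is arbitrary, $\rho(t)$ has image zero in $O_{P'}/I'O_{P'}$. So it has a lifting $t'$ which vanishes on $P'$. This is an equation of $P'$ because $s',t'$ generate $\m'$. The uniqueness follows from $I'\cap t'R'=t'I'$.

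Write $\lambda(t)=t'+\gamma$ with $\gamma\in I'$. At $\xi_1'$ we have $\rho(t/s)=(t'+\gamma)/s'$, and this also has image zero in $O_{P'}/I'O_{P'}$. Since $I'$ is principal, it follows that $\gamma\in I'\m'$.
\end{proof}

\subsection{Square classes}

\begin{para}\label{sigmaxi}
Let $f\in F^\times$. Take $Z$ on which the divisor of $f$ and the closed fiber together have simple normal crossings. At a closed point $\xi$, write $f=us^it^j$, where $u$ is a unit and $s,t$ are equations of the branches (omit $t$ if there is only one branch). Take $s',t'$ as in \ref{blowup} for vertical branches and as in \ref{horizontal} for a horizontal branch. Put
$$\sigma_\xi(f)=\rho(u)s'^it'^j\in F'^\times/(1+I'_{\xi'}).$$
This is independent of the choices and multiplicative in $f$. The $\sigma_\xi(f)$ form a section of the sheaf $F'^\times/(1+I')$ on the closed fiber of $Z'$. They are compatible with further blowing-ups, because $\lambda(s)=s'$ and $\lambda(t)=t'$. We write $\sigma_v(f)$ for the value at the generic point of a component $v$.
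\end{para}

\begin{lem}\label{exists}
There is $f'\in F'^\times$ such that $f'\in\sigma_\xi(f)F'^{\times2}$ for all closed points $\xi$ of $Z$.
\end{lem}

\begin{proof}
Let $C$ be the reduced closed fiber of $Z'$, let $J$ be its ideal, and let $\hat\cO$ be the completion of $\cO_{Z'}$ along $C$. The $\sigma_\xi(f)$ generate an invertible subsheaf $\mathcal L$ of $F'$ and trivialize it mod $I'$. This gives a class in the Zariski cohomology group $H^1(C,1+I'\hat\cO)$. We claim that it is the square of a class in $H^1(C,1+\frac12I'\hat\cO)$.

By Hensel's lemma, squaring is an isomorphism
\begin{equation}\label{hensel}
1+2J\hat\cO\to1+4J\hat\cO .
\end{equation}
This settles case (b). In case (a), squaring induces $c\mapsto c^2+c$ from $(1+2\hat\cO)/(1+2J\hat\cO)=\cO_C$ to $(1+4\hat\cO)/(1+4J\hat\cO)=\cO_C$. This map is surjective on $H^1(C,\cO_C)$, which is a finite-dimensional vector space over an algebraically closed field. Since $H^2$ of any abelian sheaf on $C$ vanishes, the claim follows from (\ref{hensel}).

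By Grothendieck's existence theorem, we obtain an invertible subsheaf $\mathcal N$ of $F'$, trivialized mod $\frac12I'$, and an isomorphism $\mathcal N^{2}\to\mathcal L$ which respects the trivializations mod $I'$. This isomorphism is the multiplication by some $f'\in F'^\times$. If $\nu$ is a generator of $\mathcal N$ at $\xi'$ which lifts the trivialization, then $f'\nu^2\in\sigma_\xi(f)$.
\end{proof}

\begin{para}\label{phi0}
Let $G$ be the set of pairs of square classes $(f,f')$ which satisfy \ref{exists} on some $Z$. It is a subgroup of $F^\times/F^{\times2}\times F'^\times/F'^{\times2}$. Passing to a model on which $f'$ also has a normal crossing divisor, we see that the definition of $G$ is symmetric in $F$ and $F'$. By \ref{exists}, both projections of $G$ are surjective.

Let $E=\{f\mid(f,1)\in G\}$, and define $E'$ in the same way. Thus $E$ consists of the classes which lie locally in $(1+I)F^{\times2}$ on some $Z$. An \'etale double covering of $Z$ is given at each closed point by an equation $z^2+z=r$, and its square class is $1+4r$. So in case (a), $E$ is the group of \'etale double coverings of the various $Z$. In case (b), it consists of those which are Zariski locally trivial on the reduced closed fiber of some $Z$. \'Etale coverings of $Z$ are equivalent to \'etale coverings of its reduced closed fiber. Hence $\rho$ gives an isomorphism $E\cong E'$.

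By linear algebra over $\Z/2\Z$, this extends to an isomorphism $\ph_0:F^\times/F^{\times2}\to F'^\times/F'^{\times2}$ whose graph lies in $G$. In case (b), we put $\ph=\ph_0$.
\end{para}

\begin{para}\label{tau}
In case (a), we have to correct $\ph_0$. Let $D$ be a component of $X$, with valuation $v$. We use the notation of \ref{notation} for $v$ and $v'$. The map $\eta_D:\m/4\m\to\m'/4\m'$ is additive and multiplicative. So $1+z\mapsto1+\eta_D(z)$ is an isomorphism $U^1/U^{n+1}\to U'^1/U'^{n+1}$. It induces an isomorphism
$$\tau_v:V^1/V^{n+1}\to V'^1/V'^{n+1}.$$

The local elements $\sigma_\xi(2)$ are congruent to $2$ mod $4$ and are defined mod $8$. So they have the form $2+4c$, where the reduction of $c$ is a global function on $Y'$, hence a constant. It follows that $\tau_v(1+4r)=1+4\rho(r)$. It also follows that $\tau_v(-1)=-(1+4c)=-1$, by 3 of \ref{squares}.
\end{para}

\begin{lem}\label{correct}
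In case (a), there is an isomorphism $\ph:F^\times/F^{\times2}\to F'^\times/F'^{\times2}$ whose graph lies in $G$ and which induces $\tau_v$ for every component $v$ of $X$.
\end{lem}

\begin{proof}
The quotient $\ph_0/\tau_v$ is a homomorphism
$$\delta_v:V^1/F^{\times2}\to V'^n/V'^{n+1}=H^1(\kappa',\Z/2\Z).$$
It kills $E$ by \ref{tau}. We show that its values lie in $H^1_{\text{\'et}}(D',\Z/2\Z)$.

Let $f\in U^1$, and take $Z$ on which the pair $(f,\ph_0(f))$ satisfies \ref{exists}. The divisor of $f$ has normal crossings with $D$, and $f$ restricts to $1$ on $D$. So $f$ is a unit at each closed point $\xi\in D$. Write $f=1+sa$, where $s$ is an equation of $D$ and $a$ is regular at $\xi$. Let $s'$ and $a'$ lift $\eta_D(s)$ and $\rho(a)$. Then $1+s'a'$ represents both $\tau_v(f)$ and $\sigma_\xi(f)$. Hence $\delta_v(f)$ is the class of $1+4r$ for some $r$ which is regular at $\xi'$. So it is unramified at $\xi'$.

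Extend each $\delta_v$ linearly to a map $F^\times/F^{\times2}\to H^1_{\text{\'et}}(D',\Z/2\Z)$. The restriction $E'\to\bigoplus_DH^1_{\text{\'et}}(D',\Z/2\Z)$ is surjective, since coverings of the components can be glued at the nodes. Composing $(\delta_v)_v$ with a linear section, we get a homomorphism $\varepsilon:F^\times/F^{\times2}\to E'$ which kills $E$. Put $\ph=\varepsilon\cdot\ph_0$. It is bijective because it agrees with $\ph_0$ on $E$ and modulo $E'$.
\end{proof}

\subsection{Quaternion algebras}

\begin{prop}\label{steinberg}
For $a,b\in F^\times$, we have $(a,b)=0$ if and only if $(\ph(a),\ph(b))=0$.
\end{prop}

\begin{proof}
The inverse of $\ph$ has the same properties as $\ph$. So it is enough to show that
$$\theta(z)=(\ph(z),\ph(1-z))$$
vanishes for $z\neq0,1$. We use \ref{Brauer} for $X'$.

Let $P$ be horizontal, and let $L$ and $L'$ be the residue fields of $P$ and $P'$. Take $Z$ sufficiently high, and let $\xi$ be the closed point of $P$. By \ref{horizontal}, $\sigma_\xi$ preserves the order along $P$. It induces a homomorphism $L^\times\to L'^\times/(1+I'O_{L'})$ which sends $-1$ to $-1$. In both cases (a) and (b), $1+I'O_{L'}$ consists of squares. Hence the tame symbol of $\ph(z),\ph(1-z)$ at $P'$ is, modulo squares, the image of that of $z,1-z$ at $P$. The latter is $1$.

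Let $v$ be a component of $X$. We compute in the completion of $F'$ at $v'$. There $\ph(-1)=-1$; in case (a), this follows from \ref{tau}. Hence $\theta(z)=\theta(1/z)$. Also $\theta(z)=\theta(1-z)$. So we may assume $v(z)\geq0$ and $v(1-z)=0$. Take $z'\in\sigma_v(z)$. Then $1-z'\in\sigma_v(1-z)$, so that
$$\theta(z)=\bigl(z'(1+4r_1),\ (1-z')(1+4r_2)\bigr),\qquad 4r_1,4r_2\in I'_{v'}.$$
In case (b), the $1+4r_i$ are squares, and $\theta(z)=0$. In case (a), we may take $r_2=0$ if $v(z)>0$, by \ref{correct}. So $\theta(z)$ is a sum of classes $(u,1+4r)$ with $u$ a unit. These are unramified. They vanish because the residue field of $v'$ has trivial Brauer group, by Tsen's theorem.
\end{proof}

\begin{lem}\label{level}
The element $-1$ is a square in $F$ if and only if it is a square in $F'$.
\end{lem}

\begin{proof}
Let $i\in O_k$ with $i^2=-1$, and let $J$ be the ideal of $Y'$. We first find a global section $w$ of $\cO_{X'}/4J$ with $w^2=-1$. In case (b), take $\rho(i)$. In case (a), the elements $1+\sigma_\xi(i-1)$ define a global section $w_0$ which lifts $\rho(i)$. Then $w_0^2=-(1+4c)$ with $c$ a constant function on $Y'$. Take $d\in O_{k'}$ such that $d^2+d$ reduces to $c$, and put $w=w_0/(1+2d)$.

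By (\ref{hensel}), locally on the formal completion of $X'$ there is a unique square root of $-1$ congruent to $w$ mod $2J$. These glue to an element of $O_{k'}$. The converse follows by symmetry.
\end{proof}

\begin{para}
We prove \ref{thmB}. If $\ph(-1)=-1$, then $\ph$ is a Harrison map by \ref{steinberg}. Suppose not, and let $r=-\ph(-1)$. From $(a,-a)=0$ and \ref{steinberg}, we get $(a',r)=0$ for all $a'\in F'^\times$. By \ref{level}, the square classes $-1$ and $\ph(-1)$ are both non-trivial. So there is a homomorphism $\ell:F'^\times\to\Z/2\Z$ with value $1$ on both. The map $a'\mapsto a'r^{\ell(a')}$ is an involution of $F'^\times/F'^{\times2}$. It preserves all quaternion classes and sends $\ph(-1)$ to $-1$. Its composition with $\ph$ is a Harrison map.
\end{para}

\subsection{Applications}

\begin{cor}\label{smooth}
For smooth models $X$ and $X'$, the statements (\ref{eqa}) and (\ref{eqf}) hold.
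\end{cor}

\begin{proof}
An isomorphism $\rho$ of the reductions induces, on global functions, an isomorphism between the corresponding quotients of $O_k$ and $O_{k'}$. So $\rho(\pi)$ lifts to a prime element $\pi'$, and $\eta_Y(\pi)=\pi'$ defines a congruence. Now \ref{thmB} applies.

Conversely, let $F$ and $F'$ be Witt equivalent. By \ref{thmA}, $X$ is congruent mod $4$ to a model $X''$ of $F'$. Its reduced closed fiber is smooth and irreducible. The multiplicity of this fiber divides the ramification index over $k'$ of each closed point of the generic fiber. Since $X'$ is smooth, some of these points are unramified. Hence $X''$ is smooth. It is isomorphic to $X'$: in positive genus both are the minimal model, and in genus $0$ both are projective lines.
\end{proof}

\begin{cor}
The function fields in one variable over finite extensions of $\Q_2$ form a countably infinite set of Witt equivalence classes.
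\end{cor}

\begin{proof}
The data compared in \ref{congruence} are finitely presented over $\Z$, so they have countably many isomorphism types. By \ref{thmB}, the set of classes is countable. By \ref{smooth}, curves with good reduction and different genera give different classes.
\end{proof}

\begin{para}\label{example}
For $a\in\Z_2^\times$, let $F_a$ be the function field of $y^2+xy=x^3+a$ over $\Q_2$. This curve has good reduction, and its $j$-invariant is $-1/(a+432a^2)$. By (\ref{eqf}), $F_a$ and $F_b$ are Witt equivalent if $a\equiv b\bmod 8$, and only if $a\equiv b\bmod4$.

The subfield $\Q_2$ of $F_a$ is generated by the elements which are $m$-th powers for all odd $m$, and it has no non-trivial automorphism. Hence an isomorphism of fields $F_a\cong F_b$ preserves the $j$-invariant, and this implies $a=b$.
\end{para}

\begin{rem}\label{gap}
In (b) of \ref{thmB}, a congruence mod $4$ is not enough. The valuation rings of $k=\Q_2(\sqrt{-1})$ and $k'=\Q_2(\sqrt3)$ have the same reduction $(\Z/4\Z)[T]/(T^2+1)$. But $k(t)$ and $k'(t)$ are not Witt equivalent, since $-1$ is a square in only one of them.
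\end{rem}

\end{document}
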